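# Bilocal equations with non-analytic dispersion relations in 2+1 dimensions. Global solutions and scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cauchy problem is solved, for data of any size, for the (2+1)-dimensional bilocal hierarchy with non-analytic dispersion relations. For its Maxwell–Bloch member, the media that give a causal well-posed problem in $L^2$ are characterised. In an absorbing medium with finite group delay, every solution tends to an explicit linear wave. For sharp lines of strengths $g_j$, asymptotic completeness holds if $\sum g_j^{1/2}<\infty$, and the exponent $1/2$ cannot be increased.

## 1. Introduction

Integrable equations with singular dispersion relations (SDR equations) in 2+1 dimensions were introduced by Boiti, Leon, Martina and Pempinelli [1]. Doktorov [2] cast them in a bilocal form. His system consists of a flow of the Davey–Stewartson-1 (DS-1) hierarchy [3] and a squared-eigenfunction source with an arbitrary weight $g(k)$. It contains a (2+1)-dimensional Maxwell–Bloch system. Its relatives include Mel'nikov's equations with sources [4] and the three-dimensional three-wave interaction [5, 6].

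The derivation in [2] is formal and leads from the spectral transform to the equation. It does not show that solutions exist or are unique, and it says nothing about large times. Rigorous answers are known for neighbouring problems. The Cauchy problem for DS-1 was solved by Nizhnik and Pochinaiko [7–9] and by Fokas and Sung [10], and Kiselev [11] constructed its asymptotics. Nachman, Regev and Tataru [12] gave an $L^2$ theory of the defocusing DS-2 equation. All these works concern polynomial dispersion. For the Maxwell–Bloch system in 1+1 dimensions, Li and Miller [13] treated causality and asymptotics for a sharp line, and Biondini, Prinari and Zhang [14] proved well-posedness for a broadened line. We know of no such results for SDR equations in 2+1 dimensions.

The purpose of this paper is to supply them. We allow the weight to be a measure, which may have atoms or a singular continuous part on the continuous spectrum. We prove three theorems.

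1. The system of [2] is globally well posed if the amplifying part of the weight has a bounded density. For the causal Maxwell–Bloch problem this condition is also necessary.
2. An absorbing medium carries no solitons of finite energy. If its group delay is finite, every solution converges in $L^2$ to a linear wave. The profile of this wave is an inverse spectral transform in which frequencies are ordered by their group velocities. No convexity of the dispersion relation is needed.
3. For sharp lines with strengths in $\ell^{1/2}$, asymptotic completeness holds. For dense lines with generic strengths in $\ell^\sigma$, $1/2<\sigma\le1$, no non-zero solution scatters.

Several ingredients are borrowed. With the usual ordering of the line, our transform is the Marchenko-type reconstruction of Nizhnik [8, 9], and we claim no novelty for that case. Factorisation along a general chain of projections goes back to Gohberg and Krein [15]. The prototype of our asymptotic formula is in [11], where the envelope of a DS-1 solution is determined by an integral equation. The finite-delay condition, the square-root criterion and the use of Baire category have counterparts in the theory of rank-one perturbations [16–18].

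We consider the hyperbolic spectral problem with the reduction $Q^\dagger=-Q$, and a medium that is unperturbed in the remote past.

## 2. Bilocal system and ordered transform

The spectral problem of [2] is
$$
(\partial_x+\sigma_3\partial_y+Q)\phi-ik[\sigma_3,\phi]=0,\qquad Q=\begin{pmatrix}0&-q\\ \bar q&0\end{pmatrix}.
$$
Under our reduction the dual function is $\phi(\bar k)^\dagger$. The bilocal object is therefore $M_{12}=\phi(x,y_1,k)\sigma_3\phi(x,y_2,\bar k)^\dagger$.

Put $\xi=(x+y)/2$, $\eta=(x-y)/2$, $\lambda=2k$ and $f^\sharp(\lambda)=\overline{f(\bar\lambda)}$. For $u=\phi_{12}$, $n=\phi_{22}$, $w=-\phi_{21}^\sharp$ and $m=\phi_{11}^\sharp$, the spectral problem reads
$$
\begin{aligned}
(\partial_\xi-i\lambda)u&=qn,& n&=1-\int_{-\infty}^\eta\bar qu\,d\eta',\\
(\partial_\eta-i\lambda)w&=qm,& m&=1-\int_{-\infty}^\xi\bar qw\,d\xi'.
\end{aligned}\tag{1}
$$
The upper off-diagonal entry of $M_{12}$ at $y_1=y_2$ is
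$$
X(\lambda)=-un^\sharp-wm^\sharp .
$$
As in equation (18) of [2], the polynomial flows $X_j$ are the coefficients in $X(\lambda)\sim-\sum_j\lambda^{-j-1}X_j$. This expansion is justified in section 3. For example, $X_0=2iq$, $X_1=q_\xi+q_\eta$, and $X_2$ is the DS-1 vector field.

Absorbing constant factors in the weight, we write the system (22) of [2] as (1) together with
$$
\partial_tq=\sum_{j=0}^dp_jX_j+\int X(\lambda)\,d\mu(\lambda).\tag{2}
$$
Here $p(z)=\sum_{j\le d}p_jz^j$ is a real polynomial, with $d=0$ if $p=0$. The weight is $\mu=\mu_r+\mu_c$, where $\mu_r$ is a finite real measure on $\mathbb R$. The complex measure $\mu_c$ is carried by the non-real points of a horizontal strip and satisfies
$$
\mu_c(\bar B)=\overline{\mu_c(B)},\qquad\int\frac{d|\mu_c|(\lambda)}{|\operatorname{Im}\lambda|}<\infty .
$$
The Maxwell–Bloch system is the case $p=0$, $\mu_c=0$. The positive part $\mu_+$ of $\mu_r$ describes absorption and the negative part $\mu_-$ amplification.

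The dispersion relation and the linear propagator are
$$
\Omega(z)=ip(z)+i\int\frac{d\mu(\lambda)}{z-\lambda},\qquad L(t)=e^{t\Omega(D_\xi)+t\Omega(D_\eta)},\qquad D=-i\partial .\tag{3}
$$
On the real axis, the contribution of $\mu_r$ means its boundary value from below. Thus $\operatorname{Re}\Omega=-\pi\rho$ almost everywhere on $\mathbb R$, where $\rho$ is the density of the absolutely continuous part of $\mu_r$.

Unmarked norms are $L^2$ norms for functions and kernels, and operator norms otherwise. The Fourier transform is unitary. We call $\|q\|^2$ the energy.

By a *solution* on $[0,t_0]$ we mean a function $q\in C([0,t_0];H^d(\mathbb R^2))$ together with measurable $u,w$ having the following properties.

- For $dt\,d|\mu|$-almost all $(t,\lambda)$, $u$ is a locally absolutely continuous function of $\xi$ with values in $L^2(d\eta)$, and it satisfies (1).
- The quantity
$$
[u(\xi)]^2=\int_0^{t_0}\!\!\int\|u(\xi,\cdot,t,\lambda)\|^2\,d|\mu|\,dt
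$$
is bounded in $\xi$ and tends to zero as $\xi\to-\infty$.
- The same holds for $w$, with $\xi$ and $\eta$ interchanged.
- Equation (2), integrated in $t$, holds on every bounded square.

The last requirement makes sense because (1) and Gronwall's inequality give
$$
\sup_{|\xi|\le R}\|u(\xi)\|\le C_R(1+\|u(0)\|),\qquad|n-1|\le\|q(\xi,\cdot)\|\,\|u(\xi)\|.\tag{4}
$$

We now define the transform. It will be needed both in physical space and in frequency space. Let $E\subset\mathbb R$ be measurable, and let $v:E\to\mathbb R$ be a measurable function whose level sets have measure zero. Let $P_a$ be multiplication by the indicator of $\{v<a\}$.

We regard $G\in L^2(E\times E)$ as an integral operator with rows $r(s)=G(s,\cdot)$ and columns $c(s')=G(\cdot,s')$. Put
$$
(\mathcal T_vG)(s,s')=G(s,s')-r(s)\,Z\big(P_{v(s)}GP_{v(s')}\big)\,c(s'),\qquad Z(F)=(1+F^*F)^{-1}F^*.\tag{5}
$$
The operator $Z(F)$ is a block of the inverse of $\begin{pmatrix}1&F\\-F^*&1\end{pmatrix}$, which is the identity plus a skew-adjoint operator. Hence
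$$
\|Z(F)\|\le1,\qquad\|Z(F)-Z(F')\|\le\|F-F'\|.\tag{6}
$$

**Proposition 1.** *The map $\mathcal T_v$ is a real-analytic diffeomorphism of $L^2(E\times E)$ onto itself. Both it and its inverse are Lipschitz on bounded sets, and*
$$
\|\mathcal T_vG\|^2=\log\det(1+G^*G).\tag{7}
$$

The proof is in Appendix 1. For $E=\mathbb R$ and $v(s)=s$ we write simply $\mathcal T$. The function $G=\mathcal T^{-1}q$ will serve as the spectral transform of $q$. Note that $\mathcal T$ commutes with the interchange of $\xi$ and $\eta$. Every statement about $u$ below therefore has a counterpart for $w$.

## 3. Linearisation and the Cauchy problem

Let $q=\mathcal TG$. For a row vector $f\in L^2(d\eta)$ define
$$
(V_\xi f)(\eta)=f(\eta)-f\,Z(P_\xi GP_\eta)\,c(\eta),\qquad\text{so that}\quad q(\xi,\cdot)=V_\xi G(\xi,\cdot).\tag{8}
$$
Let $\chi_R$ be the indicator of the square $[-R,R]^2$. The following lemma is proved in Appendix 2.

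**Lemma 1.**

(a) *We have $\|V_\xi^{\pm1}\|\le e^{\|q\|^2}$, and $V_\xi^{\pm1}$ depend continuously on $G$, uniformly in $\xi$. The map $\mathcal T$ is a homeomorphism of each $H^d(\mathbb R^2)$.*

(b) *Let $b\in L^2_{\rm loc}(d\xi)$, $u=V_\xi\zeta$ and $n=b-\int_{-\infty}^\eta\bar qu\,d\eta'$. Then $(\partial_\xi-i\lambda)u=qn$ if and only if $(\partial_\xi-i\lambda)\zeta=bG$.*

(c) *Suppose that $G=\chi_RG$. Let $(\zeta_1,b_1)$ and $(\zeta_2,b_2)$ solve the last equation on $|\xi|\le R$, with parameters $\lambda$ and $\bar\lambda$ respectively. Let $\zeta_1,\zeta_2$ be zero outside the square. Then*
$$
\big\|\mathcal T'(G)(\zeta_1\bar b_2+\zeta_2\bar b_1)-(u_1\bar n_2+u_2\bar n_1)\big\|\le C\|\zeta_1(-R)\|\,\|\zeta_2(-R)\|,\tag{9}
$$
*where $C$ depends only on a bound for $\|G\|$.*

By (8), a row of $q$ vanishes exactly when the same row of $G$ does. The same is true of columns. Thus $\mathcal T^{\pm1}$ preserve support in any rectangle or quadrant.

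We compare (1), (2) with the linear system
$$
(\partial_\xi-i\lambda)\zeta=G,\qquad(\partial_\eta-i\lambda)\theta=G,\qquad\partial_tG=i\big(p(D_\xi)+p(D_\eta)\big)G-\int(\zeta+\theta)\,d\mu .\tag{10}
$$
Its solutions are subject to the same conditions as those of (1), (2).

First fix a non-real $\lambda$. The first equation of (10) has exactly one bounded solution, $\zeta=(\partial_\xi-i\lambda)^{-1}G$. It tends to zero as $\xi\to-\infty$ and satisfies
$$
\|\zeta(\xi)\|^2\le\frac{\|G\|^2}{2|\operatorname{Im}\lambda|}.\tag{11}
$$
Apply (9) to $\chi_RG$, with $(\zeta_1,b_1)=\alpha(\chi_R\zeta(\lambda),1)$ and $(\zeta_2,b_2)=(\chi_R\zeta(\bar\lambda),1)$, where $\alpha\in\mathbb C$. Add the counterpart for $\theta$ and let $R\to\infty$. This gives
$$
\alpha X(\lambda)+\bar\alpha X(\bar\lambda)=\mathcal T'(G)\big(\alpha h(\lambda)+\bar\alpha h(\bar\lambda)\big),\qquad h(\lambda)=\Big(\frac i{D_\xi-\lambda}+\frac i{D_\eta-\lambda}\Big)G .
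$$
If $q\in H^d$, then $G\in H^d$, and we may expand $h$ as $\lambda\to\pm i\infty$. Taking $\alpha=1$ and $\alpha=i$, we obtain in $L^2$
$$
X(\lambda)=-\sum_{j=0}^d\frac{X_j}{\lambda^{j+1}}+o(|\lambda|^{-d-1}),\qquad X_j=\mathcal T'(G)\big(i(D_\xi^j+D_\eta^j)G\big).\tag{12}
$$

For real $\lambda$ the source need not belong to $L^2(\mathbb R^2)$, so the chain rule cannot be applied directly. The two systems are nevertheless equivalent.

**Proposition 2.** *The triple $(q,u,w)$ solves (1), (2) if and only if $(G,\zeta,\theta)$ solves (10). Here $q=\mathcal TG$, $u=V_\xi\zeta$, and $w$ is related to $\theta$ in the same way.*

*Proof.* By Lemma 1(a) and (b), the spatial equations and the conditions at infinity correspond to each other. It remains to compare the evolution equations.

Write $d\mu=\alpha\,d|\mu|$, so that $\alpha^\sharp=\alpha$. Multiply the first solution in (9) by $\alpha(\lambda)$ and integrate against $\frac12d|\mu|$. For any family $(\zeta,b)$ as in Lemma 1(c) we get
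$$
\Big\|\mathcal T'(G)\int\zeta b^\sharp\,d\mu-\int un^\sharp\,d\mu\Big\|\le C\int\|\zeta(-R)\|^2\,d|\mu|.\tag{13}
$$
Put $h_p=i(p(D_\xi)+p(D_\eta))G$. By (12), $\sum p_jX_j=\mathcal T'(G)h_p$.

Suppose that (10) holds. Then $G_R=\chi_RG$ is absolutely continuous in $t$ with values in $L^2$, and hence so is $q_R=\mathcal TG_R$. Use Lemma 1(b) to form $u_R,n_R$ from $G_R$, $\chi_R\zeta$ and $b=1$. Form $w_R,m_R$ likewise. By (13),
$$
\partial_tq_R=\mathcal T'(G_R)(\chi_Rh_p)-\int(u_Rn_R^\sharp+w_Rm_R^\sharp)\,d\mu+e_R,
$$
where
$$
\int_0^{t_0}\|e_R\|\,dt\le C\big([\zeta(-R)]^2+[\theta(-R)]^2\big)\to0 .
$$
As $R\to\infty$, we have $q_R\to q$ in $L^2$ and $u_R(\xi)\to u(\xi)$ in $L^2(d\eta)$. Also $n_R\to n$ in $L^2_{\rm loc}(d\xi;L^\infty(d\eta))$. The bounds (4) and Lemma 1(a) allow dominated convergence on each fixed square. This gives (2).

Conversely, suppose that (2) holds. Put $q_R=\chi_Rq$ and $G_R=\mathcal T^{-1}q_R$. Let $\zeta_R=V_\xi^{-1}(\chi_Ru)$, with $V_\xi$ formed from $G_R$, and let $b_R(\xi)=n(\xi,-R)$. Lemma 1(b) gives $(\partial_\xi-i\lambda)\zeta_R=b_RG_R$ on $|\xi|\le R$. Define $\theta_R,\tilde b_R$ similarly. The operators $\mathcal T'(G_R)^{-1}$ are uniformly bounded, so (13) yields
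$$
\partial_tG_R=\mathcal T'(G_R)^{-1}\big(\chi_R\mathcal T'(G)h_p\big)-\int(\zeta_Rb_R^\sharp+\theta_R\tilde b_R^\sharp)\,d\mu+\tilde e_R,
$$
with $\int_0^{t_0}\|\tilde e_R\|\,dt\le C([u(-R)]^2+[w(-R)]^2)\to0$. Now $G_R\to G$ and $\zeta_R(\xi)\to\zeta(\xi)$. Moreover
$$
|b_R-1|\le\|q(\xi,\cdot)\|_{L^2(-\infty,-R)}\,\|u(\xi)\|,
$$
so $b_R\to1$ in $L^2_{\rm loc}$. Dominated convergence gives (10). ∎

**Theorem 1.**

(a) *Suppose that $d\mu_-\le\gamma\,d\lambda$ for some $\gamma\ge0$. For every $q_0\in H^d(\mathbb R^2)$ and every $t_0>0$, the system (1), (2) has exactly one solution with $q(0)=q_0$. It is*
$$
q(t)=\mathcal T\big(L(t)G_0\big),\qquad G_0=\mathcal T^{-1}q_0 .\tag{14}
$$
*This formula extends the flow to all of $L^2(\mathbb R^2)$. The flow is Lipschitz on bounded subsets of $L^2$, uniformly for $t\le t_0$, and uniformly for all $t\ge0$ if $\gamma=0$. For the Maxwell–Bloch system it is causal: it preserves support in the quadrant $\xi,\eta\ge0$.*

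(b) *Consider the Maxwell–Bloch system, and suppose that no such $\gamma$ exists. Then the data that admit a solution supported in the quadrant, on any interval $[0,t_0]$, form a set of the first category in $L^2([0,\infty)^2)$.*

*Proof.* Appendix 3 proves the corresponding statements for (10), with $G(t)=L(t)G_0$ and $\|L(t)\|\le e^{2\pi\gamma t}$. Propositions 1 and 2 and Lemma 1 transfer them to (1), (2). ∎

When $p=0$, existence and uniqueness thus hold for all data in $L^2$. When $d\ge1$ and $q_0$ is only in $L^2$, we use the word solution for (14).

## 4. Long-time behaviour

In this section $\mu_r\ge0$, and $\mu_c$ is carried at a positive distance from the real axis. Then $\Omega$ is holomorphic in a strip $-\delta<\operatorname{Im}z<0$. We exclude the trivial case in which it is affine there.

Let $E=\{\kappa\in\mathbb R:\rho(\kappa)=0\}$ be the set of frequencies at which the medium is transparent. Let $G_E$ be the function whose Fourier transform is $1_{E\times E}\hat G_0$. Put $\omega=\operatorname{Im}\Omega$ on $\mathbb R$ and $U_t=e^{it\omega(D)}$.

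We shall use the Luzin–Privalov theorem [19]: a function holomorphic in the strip that has the same non-tangential limit on a subset of $\mathbb R$ of positive measure is constant.

**Theorem 2.** *Let $q_0\in L^2(\mathbb R^2)$.*

(a) *As $t\to\infty$, $\|q(t)\|^2\to\log\det(1+G_E^*G_E)$. Moreover,*
$$
\lim_{t_0\to\infty}\frac1{t_0}\int_0^{t_0}\sup_a\int_a^{a+1}\|q(\xi,\cdot,t)\|^2\,d\xi\,dt=0 .\tag{15}
$$

(b) *Suppose that the group delay is finite, that is,*
$$
\int\frac{d\mu_r(\lambda)}{(\kappa-\lambda)^2}<\infty\qquad\text{for almost all }\kappa\in E.\tag{16}
$$
*Then the group velocity*
$$
v(\kappa)=-p'(\kappa)+\int\frac{d\mu(\lambda)}{(\kappa-\lambda)^2}
$$
*has level sets of measure zero in $E$, and*
$$
\lim_{t\to\infty}\|q(t)-L(t)q_+\|=0,\qquad\hat q_+=\mathcal T_v\hat G_E .\tag{17}
$$
*Here $\hat q_+$ is zero outside $E\times E$. Every function in $L^2$ with this property arises from some $q_0$. If $E$ has full measure, the map $q_0\mapsto q_+$ is a norm-preserving real-analytic diffeomorphism of $L^2(\mathbb R^2)$.*

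*Proof.* By dominated convergence, $L(t)(G_0-G_E)\to0$. Hence
$$
\big\|q(t)-\mathcal T\big((U_t\otimes U_t)G_E\big)\big\|\to0 .\tag{18}
$$
The action of $U_t\otimes U_t$ does not change the singular values of a kernel. Thus (7) gives the limit of the energy.

To prove (15), let $\hat f$ be bounded and vanish outside a bounded subset of $E$. Then
$$
\|U_tf\|_{L^4}^4=\frac1{2\pi}\iiint e^{it\Phi}\,\hat f(\kappa+s)\overline{\hat f(\kappa)}\,\overline{\hat f(\kappa'+s)}\hat f(\kappa')\,d\kappa\,d\kappa'\,ds,
$$
where $\Phi=\omega(\kappa+s)-\omega(\kappa)-\omega(\kappa'+s)+\omega(\kappa')$. The non-constant function $\Omega'$ has at most countably many real periods. So $\Omega(z+s)-\Omega(z)$ is non-constant for almost every $s$. Since $\Omega=i\omega$ on $E$, the Luzin–Privalov theorem shows that $\Phi\ne0$ almost everywhere on the set where the integrand is non-zero. The time average of $\|U_tf\|_{L^4}^4$ therefore tends to zero.

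Now $\int_a^{a+1}|U_tf|^2\le\|U_tf\|_{L^4}^2$, and $G_E$ is a limit of finite sums of products of such functions $f$. Hence (15) holds with $L(t)G_0$ in place of $q$. By (8) and Lemma 1(a) it holds for $q$.

We prove (b) in three steps.

*The velocity.* Let $\kappa$ be a point where the integral (16) is finite. If $z\to\kappa$ non-tangentially, then $|z-\lambda|\ge\mathrm{const}\,|\kappa-\lambda|$ for all real $\lambda$. Dominated convergence gives
$$
\omega(\kappa)=p(\kappa)+\int\frac{d\mu(\lambda)}{\kappa-\lambda},\qquad i\Omega'(z)\to v(\kappa).
$$
By the Luzin–Privalov theorem, the level sets of $v$ have measure zero.

Let $E_K\subset E$ be the set where the integral (16) is at most $K$. For $\kappa,\kappa'\in E_K$, the contribution of $\mu_r$ to the difference quotient of $\omega$ is
$$
-\int\frac{d\mu_r(\lambda)}{(\kappa-\lambda)(\kappa'-\lambda)} .
$$
As $\kappa'\to\kappa$ within $E_K$, the functions $(\kappa'-\lambda)^{-1}$ are bounded in $L^2(\mu_r)$ and converge $\mu_r$-almost everywhere. They therefore converge weakly. The rest of $\omega$ is smooth, so $\omega$ has derivative $-v$ relative to $E_K$.

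*The projections.* The Fourier transform of $U_t^*e^{is\xi/t}U_tf$ is
$$
e^{it(\omega(\kappa-s/t)-\omega(\kappa))}\hat f(\kappa-s/t).
$$
Suppose that $\hat f$ vanishes outside $E_K$. By continuity of translations, the three functions $\hat f(\kappa-s/t)$, $1_{E_K}(\kappa-s/t)\hat f(\kappa)$ and $\hat f(\kappa)$ differ by $o(1)$ in $L^2$. Using the second of them and dominated convergence, we find that the limit is $e^{isv}\hat f$. By density this holds whenever $\hat f$ vanishes outside $E$.

Integration in $s$ now gives $U_t^*\varphi(\xi/t)U_tf\to\varphi(v(D))f$ for $\varphi\in C_c^\infty(\mathbb R)$. Given $a$, choose $\varphi$ vanishing near $a$ such that $\|f-\varphi(v(D))f\|$ is small. This is possible because $\{v=a\}$ has measure zero. Applying the last limit to $\varphi$ and to $1_{(-\infty,a)}\varphi$, we obtain
$$
U_t^*\,1_{\{\xi<ta\}}\,U_tf\longrightarrow1_{\{v<a\}}(D)f\qquad\text{if }\hat f=0\text{ outside }E .\tag{19}
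$$

*The non-linear limit.* For any ordering function, take a partition $-\infty=a_0<\dots<a_N=\infty$ and put $\Pi_j=P_{a_j}-P_{a_{j-1}}$. Define the finite sum
$$
\mathcal SG=G-\sum_{j,l}\Pi_jG\,Z(P_{a_{j-1}}GP_{a_{l-1}})\,G\Pi_l .
$$
By (5) and (6),
$$
\|\mathcal T_vG-\mathcal SG\|\le\|G\|^2\Big(\max_j\|\Pi_jG\|+\max_l\|G\Pi_l\|\Big).\tag{20}
$$
Apply this to $\mathcal T((U_t\otimes U_t)G_E)$ with the partition points $ta_j$, and act on the result by $U_t^*\otimes U_t^*$. The sum becomes the same expression in $G_E$, with the projections on the left of (19) in the first variable and their transposes in the second.

Every projection, both in the sum and in the error bound, stands next to $G_E$. Since $G_E$ is a Hilbert–Schmidt operator, (19) makes these products converge in Hilbert–Schmidt norm. After a Fourier transform, the sum and the error bound thus converge to those of $\mathcal T_v\hat G_E$. The limiting error bound can be made arbitrarily small, because the level sets of $v$ have measure zero. Together with (18), this proves (17).

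The remaining assertions follow from Proposition 1, applied to $\mathcal T$ and to $\mathcal T_v$. ∎

Formula (15) excludes non-zero solitons and breathers of finite energy, whatever their velocity. If $\rho>0$ almost everywhere, as for a Lorentzian or Gaussian line, every pulse of finite energy is absorbed completely. Self-induced transparency therefore does not survive localisation in the second dimension. The $2\pi$-pulses of 1+1 dimensions have infinite energy in the plane.

Condition (16) holds at every point outside the support of $\mu_r$. It thus covers finitely many sharp lines, and every measure carried by a closed set of measure zero. We now show that it cannot simply be omitted.

**Theorem 3.** *Let $\mu=\sum_jg_j\delta_{\lambda_j}\neq0$, with real $\lambda_j$ and $g_j\ge0$. Let $p$ be any real polynomial. The energy is then conserved.*

(a) *If $\sum_jg_j^{1/2}<\infty$, every solution satisfies (17), and $q_0\mapsto q_+$ is a diffeomorphism of $L^2(\mathbb R^2)$.*

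(b) *Let the points $\lambda_j$ be dense in $\mathbb R$, and let $1/2<\sigma\le1$. Consider the complete metric space of non-negative sequences with $\sum g_j^\sigma<\infty$, with distance $\sum|g_j-g_j'|^\sigma$. For all $(g_j)$ in a dense $G_\delta$ subset, the relation $\|q(t)-L(t)q_+\|\to0$ with $q_+\in L^2$ is possible only for $q\equiv0$.*

*Proof.* Here $\rho=0$, so $L(t)=U_t\otimes U_t$, and (7) shows that the energy is conserved.

(a) Remove from the line the intervals $|\kappa-\lambda_j|<g_j^{1/2}$ with $j>N$. Their total length is at most $2\sum_{j>N}g_j^{1/2}$. The integral of $\sum_{j>N}g_j(\kappa-\lambda_j)^{-2}$ over the remaining set has the same bound. Letting $N\to\infty$ gives (16), and Theorem 2 applies.

(b) Fix a dense sequence $f_1,f_2,\dots$ in $L^2(\mathbb R)$. Let $I$ be a bounded open interval with rational ends, and let $l\ge1$. Denote by $O(I,l)$ the set of sequences $g$ for which some $t>l$ and $a\in\mathbb R$ satisfy
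$$
\big\|U_t^*1_{\{\xi<a\}}U_tf_j-1_I(D)f_j\big\|<1/l,\qquad j\le l .
$$

This set is open. Indeed, the functions $e^{t(\Omega-ip)}$ are bounded by 1 in the lower half-plane and depend continuously on $g$ at each of its points. So $U_t$ is weakly continuous in $g$. Being unitary, it is strongly continuous.

The set is also dense. Start from a non-zero finite sum of lines, with velocity $v_0$. Choose $K$ and $a$ so that $I\subset[-K,K]$ and so that $\hat f_1,\dots,\hat f_l$ have norms less than $1/(2l)$ on
$$
\{|\kappa|>K\}\cup\{\kappa\in I:v_0(\kappa)\ge a\}.
$$
Fix $\beta$ with $1/\sigma<\beta<2$. Select $O(N)$ of the points $\lambda_j$, all outside $\bar I$, so that each point of $[-K,K]\setminus I$ is within $1/N$ of one of them. Increase each selected strength by $N^{-\beta}$.

The sequence moves by a distance $O(N^{1-\beta\sigma})$, and the added mass is $O(N^{1-\beta})$. Both tend to zero. The new velocity $v_N$ tends to $v_0$ almost everywhere on $I$, whereas $v_N\ge v_0+N^{2-\beta}$ on $[-K,K]\setminus I$. Hence $\|(1_{\{v_N<a\}}-1_I)\hat f_j\|<1/l$ for $j\le l$ and large $N$. By (19), the new sequence lies in $O(I,l)$.

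By Baire's theorem, the intersection of all the sets $O(I,l)$ is a dense $G_\delta$. Take $g$ in it. For each $I$ there are $t_l\to\infty$ and $a_l$ such that $U_{t_l}^*1_{\{\xi<a_l\}}U_{t_l}\to1_I(D)$ strongly.

From (5) and $\|Z(F)\|\le\|F\|$ we have, for every $G$ and $a$,
$$
\|P_a(\mathcal TG-G)\|\le\|P_aG\|^2\|G\|.
$$
Suppose that $q$ scatters to $q_+$. Put $G=L(t_l)G_0$ and $a=a_l$, and let $l\to\infty$. We obtain
$$
\|1_I(D_\xi)(q_+-G_0)\|\le\|1_I(D_\xi)G_0\|^2\|G_0\| .
$$
Square this and sum over a partition of the line into intervals of length $1/N$:
$$
\|q_+-G_0\|^2\le\|G_0\|^4\max_I\|1_I(D_\xi)G_0\|^2\longrightarrow0\qquad(N\to\infty).
$$
Thus $q_+=G_0$. Conservation of energy now gives $\|G_0\|^2=\log\det(1+G_0^*G_0)$. Since $\log(1+s)<s$ for $s>0$, this forces $G_0=0$. ∎

## 5. Conclusion

The bilocal SDR system has been shown to be equivalent to its own linearisation, for data of any size. This gave global well-posedness and an exact condition on the medium for the causal Maxwell–Bloch problem.

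At large times, dispersion replaces the ordering of points by the ordering of group velocities. The asymptotic state is the inverse spectral transform for the new ordering. For dense lines whose strengths decay more slowly than $\ell^{1/2}$ requires, the ordering need never settle, and then no non-zero solution scatters. We have not obtained rates of convergence, nor treated the elliptic spectral problem.

## Appendix 1. Ordered transform

We prove Proposition 1. Put $\mathcal N(G)=G-\mathcal T_vG$. By (6),
$$
|\mathcal N(G)(s,s')|\le\|r(s)\|\,\|c(s')\|,
$$
and $\mathcal N$ is Lipschitz on bounded sets. The Neumann series for the block operator in section 2 converges about every $G$, uniformly in $s,s'$. Hence $\mathcal N$ is real-analytic.

*The identity (7).* For small $\|G\|$ we have $\mathcal T_vG=\sum_{j\ge0}(-1)^jq_j$, where $q_0=G$ and
$$
q_j(s,s')=\int G(s,s_1')\overline{G(s_1,s_1')}\,G(s_1,s_2')\cdots\overline{G(s_j,s_j')}\,G(s_j,s') .
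$$
The integration is over $v(s_i)<v(s)$ and $v(s_i')<v(s')$. On the other hand,
$$
\operatorname{tr}(G^*G)^l=\int\prod_{i=1}^lG(s_i,s_i')\overline{G(s_{i+1},s_i')},\qquad s_{l+1}=s_1,
$$
and this integral converges absolutely.

Almost everywhere the numbers $v(s_i)$ are distinct, and so are the numbers $v(s_i')$. By cyclic symmetry, the trace is $l$ times the integral over the region where $v(s_1)$ is the largest of the $v(s_i)$. Divide that region according to the index $j+1$ at which $v(s_i')$ is largest. The product then splits into two chains joining $s_1$ to $s_{j+1}'$, and
$$
\frac1l\operatorname{tr}(G^*G)^l=\sum_{j=0}^{l-1}\iint q_j\,\bar q_{l-1-j}.
$$
Multiplying by $(-1)^{l-1}$ and summing gives (7) for small $G$. Both sides of (7) are real-analytic along the line $\varepsilon G$, $\varepsilon\in\mathbb R$. So (7) holds for every $G$. In particular,
$$
\|G\|^2\le e^{\|\mathcal T_vG\|^2}-1 .\tag{A.1}
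$$

*Invertibility.* Take two kernels $G,\tilde G$ and put $W=G-\tilde G$. Define
$$
\tau^2=\|r\|^2+\|\tilde r\|^2+\|c\|^2+\|\tilde c\|^2,\qquad\nu(a)=\int_{v<a}\tau(s)^2\,ds,\qquad e(s)=e^{-25\nu(v(s))}.
$$
The function $\nu$ is continuous, so
$$
\int_{v(s)>v(s_0)}\tau(s)^2e(s)\,ds\le\frac{e(s_0)}{25}.\tag{A.2}
$$
The operator $Z$ in (5) satisfies $Z=P_{v(s')}ZP_{v(s)}$. Therefore (6) gives
$$
|\mathcal N(G)-\mathcal N(\tilde G)|(s,s')\le\|W(s,\cdot)P_{v(s')}\|\,\tau(s')+\tau(s)\,\|P_{v(s)}W(\cdot,s')\|+\tau(s)\tau(s')\,\|P_{v(s)}WP_{v(s')}\|.
$$
Let $\|\cdot\|_e$ be the $L^2$ norm with weight $e(s)e(s')$. Fubini's theorem and (A.2) yield
$$
\|\mathcal N(G)-\mathcal N(\tilde G)\|_e\le\Big(\frac15+\frac15+\frac1{25}\Big)\|W\|_e\le\frac12\|W\|_e .\tag{A.3}
$$
Since $\nu\le2(\|G\|^2+\|\tilde G\|^2)$, it follows that
$$
\|G-\tilde G\|\le2e^{50(\|G\|^2+\|\tilde G\|^2)}\,\|\mathcal T_vG-\mathcal T_v\tilde G\|.\tag{A.4}
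$$

By (A.1) and (A.4), $\mathcal T_v$ is injective, its range is closed, and its inverse is Lipschitz on bounded sets. Letting $\tilde G\to G$ along a line in (A.3), we see that $\mathcal N'(G)$ has norm at most $1/2$ in an equivalent norm. So $\mathcal T_v'(G)$ is invertible. By the inverse function theorem, the range is open and the inverse is analytic. A non-empty open and closed range is the whole space.

## Appendix 2. Eigenfunctions

We prove Lemma 1. Put
$$
F=P_\xi GP_\eta,\qquad B=G^*P_\xi G,\qquad K=(1+P_\eta B)^{-1},\qquad Y=KP_\eta .
$$
Direct multiplication shows that $K=1-Z(F)G$. It follows that $Y=P_\eta(1+F^*F)^{-1}$ is self-adjoint. Formula (8) becomes
$$
(V_\xi f)(\eta)=(fK)(\eta)=f(\eta)-fYB(\cdot,\eta).
$$

Suppose first that $G$ and the rows $f,f_1$ are smooth and compactly supported. For $\eta'>\eta$ we have
$$
Y(\eta')-Y(\eta)=K(\eta')(P_{\eta'}-P_\eta)K(\eta)^*.
$$
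Hence $\partial_\eta(fYf_1^*)=V_\xi f\cdot\overline{V_\xi f_1}$, and
$$
fYf_1^*=\int_{-\infty}^\eta V_\xi f\;\overline{V_\xi f_1}\,d\eta' .\tag{B.1}
$$
By continuity, this holds for all square-integrable $G,f,f_1$.

A variation of $B$ produces $\delta Y=-Y\,\delta B\,Y$. A rank-one term $f_1^*f_2$ in $\delta B$ therefore contributes
$$
\delta(V_\xi f)(\eta)=-(fYf_1^*)\,(V_\xi f_2)(\eta).\tag{B.2}
$$
Since $\partial_\xi B=r^*r$ and $V_\xi r=q(\xi,\cdot)$, formulae (B.1) and (B.2) give
$$
\partial_\xi V_\xi=-A_\xi V_\xi,\qquad V_{-\infty}=1,\qquad(A_\xi f)(\eta)=q(\xi,\eta)\int_{-\infty}^\eta\bar qf\,d\eta' .\tag{B.3}
$$
Here $\|A_\xi\|\le\|q(\xi,\cdot)\|^2$. By (6), $V_\xi$ is continuous in $G$, uniformly in $\xi$. The integrated form of (B.3) thus extends to all $G\in L^2$. It gives $\|V_\xi^{\pm1}\|\le e^{\|q\|^2}$, and hence also the continuity of $V_\xi^{-1}$.

Differentiate $q=V_\xi r$ repeatedly, using (B.3). Then $\partial_\xi^jq$ is a finite sum of bounded real-multilinear expressions in $V_\xi$ and derivatives of $r$, with at most $j$ derivatives in total. If $r\in H^j(\mathbb R;L^2)$, its derivatives of order less than $j$ are bounded. So each term is square-integrable and depends continuously on $r$. The same argument applies to $r=V_\xi^{-1}q$, because $\partial_\xi V_\xi^{-1}=V_\xi^{-1}A_\xi$. Interchanging $\xi$ and $\eta$ completes the proof of (a).

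The equation for $u$ in (b) is $(\partial_\xi-i\lambda+A_\xi)u=bq$. Part (b) follows from (B.3) by variation of constants.

For (c), first take a single solution $(\zeta,b)$ with $\lambda=0$, and put $\zeta_0=\zeta(-R)$. The variation $\delta G=\zeta\bar b$ gives, for $|\xi|\le R$,
$$
\delta B=\int_{-R}^\xi\partial_{\xi'}(\zeta^*\zeta)\,d\xi'=\zeta^*\zeta-\zeta_0^*\zeta_0 .
$$
By (B.2) and (B.1),
$$
\delta q=\bar bu-(rY\zeta^*)u+(rY\zeta_0^*)V_\xi\zeta_0=u\bar n+(rY\zeta_0^*)V_\xi\zeta_0 .
$$
Polarise this identity. Since $\|Y\|\le1$, the two resulting boundary terms have total norm at most
$$
2\|G\|e^{\|q\|^2}\|\zeta_1(-R)\|\,\|\zeta_2(-R)\|.
$$
This is (9) for $\lambda=0$. In general, apply this case to $e^{-i\lambda\xi}(\zeta_1,b_1)$ and $e^{-i\bar\lambda\xi}(\zeta_2,b_2)$. The exponentials cancel on both sides of (9).

## Appendix 3. Linear evolution problem

For non-real $\lambda$, a solution $\zeta$ of (10) differs from $(\partial_\xi-i\lambda)^{-1}G$ by a multiple of $e^{i\lambda\xi}$. By (11) and the assumption on $\mu_c$, the function $(\partial_\xi-i\lambda)^{-1}G$ satisfies the required conditions at infinity. The boundedness of $[\zeta(\xi)]$ then forces the multiple to vanish. So (10) reduces to
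$$
\partial_tG=JG-\int(\zeta+\theta)\,d\mu_r .\tag{C.1}
$$
Here $J$ is the Fourier multiplier formed from $p$ and $\mu_c$ according to (3). Its symbol is imaginary, and it maps $H^d$ into $L^2$.

*Uniqueness.* Suppose that $d\mu_-\le\gamma\,d\lambda$. For real $\lambda$,
$$
\zeta(a)=e^{i\lambda(a+R)}\zeta(-R)+\int_{-R}^ae^{i\lambda(a-\xi)}G\,d\xi .
$$
Letting $R\to\infty$ and using Plancherel's theorem, we get
$$
\int_0^t\!\!\int\|\zeta(a)\|^2\,d\mu_-\,dt'\le2\pi\gamma\int_0^t\|G\|^2\,dt' .\tag{C.2}
$$
The same holds for $\theta$. Equation (C.1) implies the balance law
$$
\partial_t|G|^2+\int\big(\partial_\xi|\zeta|^2+\partial_\eta|\theta|^2\big)\,d\mu_r=2\operatorname{Re}(\bar G\,JG).
$$
Integrate it over $[0,t]$ and over the rectangle $[-R,a]\times[-R,R]$. Use (C.2), and let $R\to\infty$. The result is
$$
\|P_aG(t)\|^2+\int_0^t\!\!\int\|\zeta(a)\|^2\,d\mu_+\,dt'\le\|G_0\|^2+\int_0^t\Big(4\pi\gamma\|G\|^2+2\operatorname{Re}\langle P_aJG,G\rangle\Big)dt' .\tag{C.3}
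$$
The term with $J$ vanishes as $a\to\infty$. Gronwall's inequality gives $\|G(t)\|\le e^{2\pi\gamma t}\|G_0\|$, which proves uniqueness of $G$. The conditions at infinity then determine $\zeta$ and $\theta$.

*Existence.* First let $p=0$ and $\mu_c=0$, and let $G_0$ be supported in a quadrant $\xi,\eta\ge-R$. Put $\zeta=\int_{-R}^\xi e^{i\lambda(\xi-\xi')}G\,d\xi'$, and define $\theta$ similarly. Then (C.1) has a bounded generator on functions supported in the quadrant, with the norm $\|e^{-\xi-\eta}G\|$. The Fourier–Laplace transform gives its unique solution:
$$
\hat G(z_1,z_2,t)=e^{t(\Omega(z_1)+\Omega(z_2))}\hat G_0(z_1,z_2).\tag{C.4}
$$
In the lower half-plane,
$$
\operatorname{Re}\Omega(z)=-\int\frac{|\operatorname{Im}z|}{|z-\lambda|^2}\,d\mu_r(\lambda)\le\pi\gamma .\tag{C.5}
$$
By the Paley–Wiener theorem, $G(t)=L(t)G_0$. This function is continuous in $t$ with values in $L^2$ and is supported in the quadrant.

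The functions $\zeta,\theta$ vanish in the remote past, so the derivation of (C.2) and (C.3) applies. These inequalities show that
$$
\sup_a[\zeta(a)]+\sup_a[\theta(a)]\le C\|G_0\|,
$$
with $C$ independent of $R$. By density, the solution extends to every $G_0\in L^2$. The conditions at infinity are preserved because the convergence is uniform in $a$.

For general $p$ and $\mu_c$, denote the semigroup just constructed by $L_r(t)$. If $G_0\in H^d$, then $G(t)=L(t)G_0$ satisfies
$$
G(t)=L_r(t)G_0+\int_0^tL_r(t-t')\,JG(t')\,dt',\qquad JG\in C([0,t_0];L^2).
$$
The same superposition of the corresponding functions $\zeta,\theta$ gives a solution of (C.1) with the required behaviour at infinity.

*Necessity.* Let $p=0$ and $\mu_c=0$, and suppose that $\mu_-$ has no bounded density. Then $\operatorname{Re}\Omega$ is unbounded above in the lower half-plane. Indeed, an upper bound $\pi\gamma$ in (C.5) would give $d\mu_r\ge-\gamma\,d\lambda$ as $\operatorname{Im}z\to0$.

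If a solution is supported in $\xi,\eta\ge0$, then $[\zeta(\xi)]$ is constant for $\xi\le0$ and hence zero there. The same holds for $\theta$. So (C.4) holds in the product of the lower half-planes.

For each $t>0$, multiplication by the exponential in (C.4) is a closed operator on the Hardy space of that product. It cannot be defined everywhere: it would then be bounded, and a bounded multiplication operator on this space has a bounded symbol. By the open mapping theorem, its domain is of the first category. The data of any solution supported in the quadrant belong to one of the domains corresponding to $t=1,\frac12,\frac13,\dots$. The union of these domains is of the first category, as required.
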